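\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Lem}{Lemma}[section]
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\PP{{\bf P}}
\def\EE{{\bf E}}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\z{{\bf z}}
\def\be{{\bf e}}
\def\bv{{\bf v}}
\def\0{{\bf 0}}
\def\e{\varepsilon}
\def\de{\delta}
\def\ka{\kappa}
\def\la{\lambda}
\def\om{\omega}
\def\Ga{\Gamma}
\def\pr{{\rm pr}}
\def\vol{{\rm vol}}
\def\pf{\noindent{\it Proof.}\ }
\def\vs{\vskip2mm}
\def\n{\noindent}

\begin{document}

\begin{center}
{\bf The Brownian hitting distribution of a compact set from a very distant point\\
and the shadow of the set}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip6mm\n
{\it running head}: Brownian hitting distributions and shadows

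\vs\n
{\it key words}: Brownian hitting time, caloric measure, Wiener sausage, Brownian bridge, projection, rectifiable set, logarithmic capacity.

\begin{abstract}
We study the space-time hitting density of a compact set $K\subset\R^d$ for Brownian motion started at $x\be$, when the time $t$ and the speed $v=x/t$ are both large. Uchiyama showed that the normalized density converges to the Lebesgue measure of the shadow of $K$, lifted to $K$, and that the same shadow governs the Wiener sausage of a Brownian bridge. He assumed a regularity condition on $K$ and left open whether it is needed. We prove both formulae for all sets with rectifiable boundary and all planar continua, and we show that they are false in general. In fact there is a compact set that meets every line through the unit ball and for which both normalized quantities tend to zero along a sequence of speeds, uniformly in $\be$. For an arbitrary compact set we prove a lower bound of the optimal order $1/\lg v$, and we show that at least half of the predicted limit remains on logarithmic average over $v$.
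\end{abstract}

\section{Introduction and summary of main results}

Let $B_t$ be a standard Brownian motion in $\R^d$, $d\ge2$, with law $P_\x$ when started at $\x$ and with transition density $p_t$. For a compact set $K$ with first hitting time $\sigma_K$ we consider the kernel
$$H_K(\x,t;d\xi)=P_\x[B_{\sigma_K}\in d\xi,\ \sigma_K\in dt]/dt$$
(the version continuous in $t$) and the Wiener sausage $S_K(t)=\bigcup_{u\le t}(B_u+K)$.

For fixed $\x$ the large time behavior of $\sigma_K$ goes back to Hunt \cite{Ht} and Spitzer \cite{Sp}. For balls, results uniform in $\x$ are found in \cite{BMR} and \cite{Uball}. General sets were treated by Uchiyama \cite{U}, who distinguishes three regimes according as $|\x|/t$ tends to zero, to a positive number or to infinity. In the first two his formulae need no regularity of the set. In the third they do, and this regime is our subject.

Fix a unit vector $\be$, put $n=d-1$, and write the points of $\R^d$ as $(\z,s)$, where $\z\in\R^n$ is the component orthogonal to $\be$ and $s$, the {\it height}, is the component along $\be$. We denote $n$-dimensional volume by $|\cdot|$ and put
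$$F=\pr_\be K,\qquad K_\z=\{s:(\z,s)\in K\},\qquad h(\z)=\sup K_\z,$$
where $\pr_\be(\z,s)=\z$ and $\sup\emptyset=-\infty$. We call $F$ the {\it shadow} of $K$ and the sets $K_\z$, $\z\in F$, its {\it sections}. The function $h$ is upper semicontinuous. Let $m_{K,\be}$ be the image of Lebesgue measure on $F$ under $\z\mapsto(\z,h(\z))$. For $\x=x\be$ and $v=x/t$ put
$$\mu^K_{t,\x}(d\xi)=\frac{e^{-v\be\cdot\xi}H_K(\x,t;d\xi)}{v\,p_t(\x)}.$$
Statements (vii) and (viii) of \cite{U} (Theorems 3.5 and 4.3 there) say that, as $t\to\infty$ and $v\to\infty$,
\begin{equation}
\mu^K_{t,\x}\ \longrightarrow\ m_{K,\be}\quad\mbox{weakly},\tag{H}
\end{equation}
\begin{equation}
x^{-1}E_\0[\,\vol_d(S_K(t))\,|\,B_t=\x]\ \longrightarrow\ |F|,\tag{S}
\end{equation}
provided that
\begin{equation}\label{cond}
\mbox{the closure of the set of discontinuities of $h$ has zero volume.}
\end{equation}
Here the boundary points of $F$ count as discontinuities. The question whether (\ref{cond}) is needed is left open in \cite[Remark 4(b)]{U}. The condition can fail even for a Lipschitz domain, for instance for the region under the graph of an increasing function with a dense set of jumps.

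We answer this question, extend (H) and (S) to natural classes of sets that violate (\ref{cond}), and find what can be said with no hypothesis. By Proposition \ref{red} below, if $t\to\infty$ with $v$ fixed, then $\mu^K_{t,\x}$ converges to a measure $\la^K_v$, and the left side of (S) converges to its total mass $\ka_K(v\be)$. The convergence is uniform in $v\ge1$, so every statement on $\la^K_v$ or $\ka_K$ is a statement on (H) or (S). For a ball, $v\ka_K(v\be)$ is given by a series of Hamana and Matsumoto \cite{HM}.

We write $U(a)$ for the open ball of radius $a$ about $\0$, $A^\rho$ for the closed $\rho$-neighborhood of $A$, and $\lg$ for the natural logarithm. The {\it logarithmic mean} of $f$ is ${\cal M}_Vf=(\lg V)^{-1}\int_1^Vf(v)\,dv/v$. A set of speeds has {\it logarithmic density one} if the mean of its indicator tends to 1 as $V\to\infty$.

\vs\n
{\sc Summary of Main Results.}
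\vs

I. Sets for which the formulae hold.
\vs

(i) [Theorem \ref{crit}] {\it {\rm (H)} holds if and only if {\rm (S)} holds for the caps $K\cap\{s\ge a\}$ for a dense set of $a$.}
\vs

(ii) [Theorem \ref{suff}, Corollary \ref{classes}] {\it {\rm (H)} and {\rm (S)} hold for every $\be$ if $\partial K$ is countably $(d-1)$-rectifiable, or if $d=2$ and $K$ is connected. They hold for almost every $\be$ if $\partial K$ has $\sigma$-finite $(d-1)$-dimensional Hausdorff measure.}
\vs

II. Arbitrary compact sets.
\vs

(iii) [Theorem \ref{univ}] {\it Let $N(\z)\le\infty$ be the number of points of $K_\z$. Then}
$$\liminf_{v\to\infty}\ka_K(v\be)\lg v\ge\pi|F|,\qquad
\liminf_{V\to\infty}{\cal M}_V\ka_K\ge\int_F\frac{N(\z)}{N(\z)+1}\,d\z\ge\frac{|F|}2,$$
{\it and every weak limit point of ${\cal M}_V\la^K$ dominates $\frac12m_{K,\be}$.}
\vs

III. Sets for which the formulae fail.
\vs

(iv) [Theorem \ref{alldir}] {\it There are speeds $v_j\to\infty$ and a compact set $K$ that meets every line meeting $U(1)$, such that $\sup_\be\ka_K(v_j\be)\to0$. Thus {\rm (H)} and {\rm (S)} can fail in all directions at once.}
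\vs

(v) [Theorems \ref{ex1} and \ref{ex2}] {\it The word `closure' cannot be removed from {\rm (\ref{cond})}. The Lipschitz modulus of continuity, which suffices for graphs, cannot be replaced by any weaker one. In {\rm (iii)} the orders $1/\lg v$ and $1-O(1/N)$ are optimal, and $\frac12$ cannot be replaced by a number larger than $1-1/e$.}
\vs

(vi) [Corollary \ref{tri}] {\it Let $Y\subset\R$ be compact and non-empty, and consider the compact sets almost all of whose sections contain a translate of $Y$. All of them satisfy {\rm (S)} if and only if $Y$ has positive logarithmic capacity. All of them satisfy {\rm (S)} along a set of speeds of logarithmic density one if and only if $Y$ is infinite.}
\vs

We do not determine the best constant in place of $\frac12$ in (iii). By (v) it lies in $[\frac12,1-\frac1e]$.

Several ingredients are borrowed. The upper bound in (S) for general $K$, the link between (H) and (S), and the passage to a motion with drift are in \cite{U}. Our lower bounds use the second moment method for hitting probabilities (see \cite{BPP}). Averaging the energy over speeds is an analogue of averaging over directions in the theory of projections \cite{M90}, where the order $1/\lg$ also occurs \cite{PS}. The relation between length and parabolic measure on graphs, a kindred problem for the heat equation, was studied by Kaufman and Wu \cite{KW}; see also \cite{He}. The proof of (iv) uses the iterated Venetian blinds of Davies \cite{D} and Falconer \cite{F}.

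The remaining sections are as follows.
\vs

\S2. Brownian motion with a large drift.

\S3. The hitting distribution for a compact set.

\quad 3.1. A criterion.\quad 3.2. Arbitrary sets.\quad 3.3. Sufficient conditions.

\S4. Sets for which the formulae fail.

\quad 4.1. Some speeds.\quad 4.2. All large speeds.\quad 4.3. All directions.

\S5. Miscellaneous lemmas.

\section{Brownian motion with a large drift}

Let $K\subset U(R)$, $R\ge1$. Constants $C,c$ depend only on $d$ and $R$, and $C_d,c_d$ only on $d$. Let $P^v_\y$ be the law of the Brownian motion $X$ with drift $-v\be$ started at $\y$, and let $\PP^v=\int P^v_{(\z,R)}\,d\z$, with integral $\EE^v$. Define
$$\pi^K_v(\z)=P^v_{(\z,R)}[\sigma_K<\infty],\qquad
\la^K_v=\PP^v[X_{\sigma_K}\in\cdot\,,\ \sigma_K<\infty],\qquad
\ka_K(v\be)=\int\pi^K_v\,d\z .$$
We write $\ka_K(v)$ when $\be$ is understood. First passage from one horizontal plane to a lower one preserves Lebesgue measure, so any starting plane above $K$ gives the same $\la^K_v$ and $\ka_K$. As a function of $K$, $\ka_K$ is monotone, subadditive and translation invariant, and
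\begin{equation}\label{scal}
\ka_{rK}(v)=r^n\ka_K(rv).
\end{equation}
The Green function of $X$ is $G_v(\xi-\y)$, where $G_v(\y)=\int_0^\infty p_u(\y+vu\be)\,du$. It satisfies
\begin{equation}\label{green}
\int G_v(\xi-(\z,R))\,d\z=1/v\qquad(\xi\cdot\be\le R).
\end{equation}

From now on $v\ge1$. Under $P^v_{(\z,R)}$ we can write $X_{u/v}=(\z,R-u)+v^{-1/2}\beta_u$ with a standard Brownian motion $\beta$. The variables
$$T=\sup\{u:|\beta_u|\ge u-2R\},\qquad M=\max_{u\le T}|\beta_u|$$
have moments of all orders, and
\begin{equation}\label{tube}
|X_{u/v}-(\z,R-u)|\le M/\sqrt v\quad(u\le T),\qquad X_{u/v}\cdot\be<-R\quad(u>T).
\end{equation}
Thus $\sigma_K<\infty$ forces $v\sigma_K\le T$ and $\z\in F^{M/\sqrt v}$. Consequently
\begin{equation}\label{mom}
\EE^v[\,1+|\z|^2+(v\sigma_K)^2;\ \sigma_K<\infty]\le C,
\end{equation}
and, as $v\to\infty$ with $\rho>0$ fixed,
\begin{equation}\label{upper}
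\int_{\R^n\setminus F}\pi^K_v\,d\z\to0,\qquad \ka_K(v\be)\le|(\pr_\be K)^\rho|+o(1).
\end{equation}
The last $o(1)$ is uniform in $\be$ and in $K\subset U(R)$. In particular $\limsup\ka_K(v)\le|F|$.

Put $Z_u=B_u+u\bv$ with $B_0=\0$, and let $V_K(\bv,t)=E_\0[\vol_d(\bigcup_{u\le t}(Z_u+K))]$.

\begin{Lem}\label{saus}
We have $V_K(v\be,t)\le\ka_K(v)(vt+\sqrt t\,)+C$ and $v\ka_K(v)=\inf_{t>0}V_K(v\be,t)/t$. Moreover,
\begin{equation}\label{usc}
\ka_K(-v\be)=\ka_K(v\be),\qquad \limsup_{\rho\to0,\ \be'\to\be}\ka_{K^\rho}(v\be')\le\ka_K(v\be).
\end{equation}
\end{Lem}

\pf Let $\bv=v\be$. A point $\y$ lies in the sausage if and only if $\y-Z$, which has law $P^v_\y$, visits $K$ by time $t$. For $a>0$ let $\tau_a$ be the first time at which $Z\cdot\be=a$, and put
$$\Phi_{a,b}=|\{\z:\ (\z,R)-(Z_{\tau_a+u}-Z_{\tau_a})\in K\ \mbox{for some}\ u\le b\}|.$$
The slice of the sausage at height $R+a$ is empty if $\tau_a>t$, and otherwise has volume $\Phi_{a,t-\tau_a}$. For fixed $b\le\infty$ the variable $\Phi_{a,b}$ is independent of the past at $\tau_a$, and by (\ref{mom})
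\begin{equation}\label{Phi}
\ka_K(v)-C/b^2\le E_\0[\Phi_{a,b}]=\PP^v[\sigma_K\le b,\ \sigma_K<\infty]\le\ka_K(v).
\end{equation}
Also $\int_0^\infty P_\0[\tau_a\le t]\,da=E_\0[\max_{u\le t}Z_u\cdot\be]$ lies in $[vt,vt+\sqrt t\,]$. By (\ref{tube}), the part of the sausage below height $R$ lies in a ball of radius $R+T+M$. Hence for $b<t$
$$v(t-b)(\ka_K(v)-C/b^2)\le V_K(\bv,t)\le\ka_K(v)(vt+\sqrt t\,)+C.$$
So $V_K(\bv,t)/t\to v\ka_K(v)$. The limit is an infimum because $V_K$ is subadditive in $t$.

Time reversal gives $V_K(-\bv,t)=V_K(\bv,t)$. The sausage for $K^\rho$ and $v\be'$ lies in the $(\rho+vt|\be'-\be|)$-neighborhood of the compact sausage for $K$ and $v\be$. Thus $V_K(\bv,t)$ has the semicontinuity in (\ref{usc}), and so has the infimum. \qed

\begin{Prop}\label{red}
Let $\x=x\be$ and $v=x/t\ge1$. For $t\ge4R$ the total variation of $\mu^K_{t,\x}-\la^K_v$ is at most $C/t$. As $t\to\infty$, uniformly in $v\ge1$,
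$$x^{-1}E_\0[\,\vol_d(S_K(t))\,|\,B_t=\x]-\ka_K(v)\longrightarrow0.$$
\end{Prop}

\pf From $\x$, the first passage to the plane $s=R$ has density $\frac{x-R}{u}p_u(\x-(\z,R))$ in $(u,\z)$. With $\sigma=\sigma_K$, the strong Markov property gives
$$H_K(\x,t;d\xi)=\int d\z\,E_{(\z,R)}\Big[\frac{x-R}{t-\sigma}\,p_{t-\sigma}(\x-(\z,R));\ \sigma<t,\ B_\sigma\in d\xi\Big].$$
At time $\sigma$ the density of $P^v_{(\z,R)}$ relative to $P_{(\z,R)}$ is $\exp\{v(R-\xi\cdot\be)-v^2\sigma/2\}$. On writing $x-R=v(t-\sigma)+(v\sigma-R)$ and expanding the square we obtain $\mu^K_{t,\x}(d\xi)=\EE^v[w;\ \sigma<\infty,\ X_\sigma\in d\xi]$, where
$$w=\Big(1-\frac Rx\Big)\Big(1-\frac\sigma t\Big)^{-1-d/2}\exp\Big\{-\frac{(v\sigma-R)^2+|\z|^2}{2(t-\sigma)}\Big\}{\bf 1}(\sigma<t).$$
If $\sigma\le t/2$, then $|w-1|\le C(1+|\z|^2+(v\sigma)^2)/t$. If $t/2<\sigma<t$, then $v\sigma-R\ge t/4$, so that $w\le y^{1+d/2}e^{-y/8}\le C$ with $y=t/(t-\sigma)$. The same bound for $|w-1|$ therefore holds for all $\sigma>t/2$. The first assertion now follows from (\ref{mom}).

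The bridge from $\0$ to $\x$ is the process $Z$ conditioned on $B_t=\0$. Up to a time $u<t$, or up to a stopping time bounded away from $t$, its law has density $D_u=p_{t-u}(B_u)/p_t(\0)\le(1-u/t)^{-d/2}$ relative to $P_\0$. Its increments are stationary. Hence the expected volume is at most
$$\lceil t/b\rceil(1-b/t)^{-d/2}V_K(v\be,b).$$
Lemma \ref{saus} gives the required upper bound on letting $t\to\infty$ and then $b\to\infty$.

For the lower bound fix $b$ and a small $\e>0$. Let $t\ge b/\e$ and $0<a<(1-3\e)x$. The event $A=\{\tau_a\le(1-2\e)t\}$ fails only if $B_{(1-2\e)t}\cdot\be<-\e t$, so its probability for the bridge tends to 1 uniformly. The slice at height $R+a$ has expected volume at least $E_\0[D_{\tau_a+b}\Phi_{a,b};A]$. On $u\le(1-\e)t$ the function $(u,\y)\mapsto p_{t-u}(\y)/p_t(\0)$ has Lipschitz constant $O(t^{-1/2})$, and
$$\Phi_{a,b}\le C\Big(1+\max_{u\le b}|B_{\tau_a+u}-B_{\tau_a}|\Big)^n.$$
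We may thus replace $D_{\tau_a+b}$ by $D_{\tau_a}$ at a cost $O(t^{-1/2})$, uniformly in $a$ and $v$. By independence and (\ref{Phi}), the resulting expectation is at least $\ka_K(v)-C/b^2-o(1)$. Integrate over $a$, and let $\e\to0$ and $b\to\infty$. \qed

\vs
Thus (H) is equivalent to $\la^K_v\to m_{K,\be}$ weakly, and (S) to $\ka_K(v)\to|F|$. The same is true if $v$ is restricted to any unbounded set of speeds. In particular (H) implies (S).

\section{The hitting distribution for a compact set}

We say that $K$ is {\it opaque over} a measurable set $E\subset F$ if $\int_E(1-\pi^K_v)\,d\z\to0$ as $v\to\infty$. This property is preserved when $K$ is enlarged and under countable unions of the sets $E$. By (\ref{upper}), (S) holds if and only if $K$ is opaque over $F$.

\subsection{A criterion}

Put $K[a]=K\cap\{s\ge a\}$. The shadow of this cap is $\{h\ge a\}$.

\begin{Thm}\label{crit}
{\rm (H)} holds for $K$ if and only if {\rm (S)} holds for $K[a]$ for a dense set of $a\in\R$. This equivalence also holds along any unbounded set of speeds.
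\end{Thm}

\pf If (H) holds, then $\liminf\ka_{K[a]}(v)\ge\liminf\la^K_v(\{s>a\})\ge|\{h>a\}|$. The last number equals $|\{h\ge a\}|$ for all but countably many $a$.

Conversely, let $\e>0$. Choose finitely many $a$ from the dense set so that every interval $[s-\e,s]$, $|s|\le R$, contains one of them. Each of these caps is opaque over its shadow. Hence, apart from a set of vanishing $\PP^v$-measure, a path started over $\z\in F$ visits $K$ at a height at least $h(\z)-\e$. By (\ref{tube}), $X_{\sigma_K}$ is then within $M/\sqrt v$ of the vertical line through $\z$, and its height lies between
$$h(\z)-\e-2M/\sqrt v\quad\mbox{and}\quad\sup\{h(\z'):|\z'-\z|\le M/\sqrt v\,\}.$$
The supremum tends to $h(\z)$. So $X_{\sigma_K}\to(\z,h(\z))$ in measure on the product of $F$ and the probability space of $\beta$. Starting points outside $F$ are negligible by (\ref{upper}). \qed

\subsection{Arbitrary sets}

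\begin{Thm}\label{univ}
Let $K$ be any compact set, and let $N(\z)$ be the number of points of $K_\z$.
\vs
{\rm (a)} $\displaystyle\liminf_{v\to\infty}\ka_K(v)\lg v\ge\pi|F|$.
\vs
{\rm (b)} $\displaystyle\liminf_{V\to\infty}{\cal M}_V\ka_K\ge\int_F\frac{N(\z)}{N(\z)+1}\,d\z$, where the integrand is $1$ if $N(\z)=\infty$.
\vs
{\rm (c)} Every weak limit point of ${\cal M}_V\la^K$ as $V\to\infty$ dominates $\frac12m_{K,\be}$.
\vs
{\rm (d)} If almost every section is infinite, {\rm (S)} holds along a set of speeds of logarithmic density one. If $h(\z)$ is a limit point of $K_\z$ for almost every $\z\in F$, the same is true of {\rm (H)}.
\end{Thm}

The proof rests on the next lemma. Let $\nu_\z$, $\z\in F$, be a measurable family of measures on $K_\z$ of mass at most 1. Put
$$\mu(d\z\,ds)=d\z\,\nu_\z(ds),\qquad \Psi(\tau)=\int_F|\hat\nu_\z(\tau)|^2d\z\le|F|,$$
where $\hat\nu(\tau)=\int e^{-i\tau s}\nu(ds)$.

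\begin{Lem}\label{energy}
Suppose $\mu\ne0$. There are positive numbers $I_v$ with
\begin{equation}\label{CS}
\ka_K(v)\ge\mu(K)^2/I_v\ge2\mu(K)-I_v
\end{equation}
and with the following property. For every $A\ge1$ we have $I_v=I'_v+I''_v$, where $I'_v$ is bounded and tends to $\Psi(0)$ as $v\to\infty$, and
\begin{equation}\label{high1}
0\le I''_v\le\frac1\pi\int_A^\infty\min\Big\{\frac1\tau,\frac{4v}{\tau^2}\Big\}\Psi(\tau)\,d\tau,
\end{equation}
\begin{equation}\label{high2}
\int_1^VI''_v\,\frac{dv}v\le\int_1^V\Psi(\tau)\frac{d\tau}\tau+\frac4\pi|F|.
\end{equation}
\end{Lem}

\pf Write frequencies as $\zeta=(\eta,\tau)\in\R^n\times\R$, and put
$$k_v(\zeta)={\rm Re}\,\frac{2v}{\frac12|\zeta|^2+iv\tau}=\frac{4v|\zeta|^2}{|\zeta|^4+4v^2\tau^2},\qquad
I_v=\frac1{(2\pi)^d}\int k_v|\hat\mu|^2d\zeta .$$
Let $\phi$ be the convolution of $\mu$ with a smooth probability density supported in $U(\rho)$, $\rho$ small, and let $\Lambda=v\int_0^\infty\phi(X_u)\,du$. By (\ref{green}) and the Markov property, $\EE^v[\Lambda]=\mu(K)$ and
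$$\EE^v[\Lambda^2]=2v\iint\phi(\y)G_v(\xi-\y)\phi(\xi)\,d\y\,d\xi=\frac1{(2\pi)^d}\int k_v|\hat\phi|^2d\zeta\le I_v.$$
The Fourier formula is valid for $d=2$ too, since $1/(|\eta|^2+|\tau|)$ is locally integrable. The Schwarz inequality gives $\ka_{K^\rho}(v)\ge\PP^v[\Lambda>0]\ge\mu(K)^2/I_v$. Letting $\rho\to0$ and using (\ref{usc}) we get (\ref{CS}).

Let $I'_v$ and $I''_v$ be the contributions of $|\tau|\le A$ and $|\tau|>A$. By Plancherel's theorem in $\z$,
$$(2\pi)^{-n}\int|\hat\mu(\eta,\tau)|^2d\eta=\Psi(\tau).$$
Whatever the value of $\eta$, we have
$$k_v\le\min\Big\{\frac1{|\tau|},\frac{4v}{\tau^2}\Big\},\qquad\int_0^\infty k_v\,\frac{dv}v=\frac\pi{|\tau|}.$$
The first relation gives (\ref{high1}). The two together give $\int_1^Vk_v\,dv/v\le\min\{\pi/|\tau|,4V/\tau^2\}$, and hence (\ref{high2}).

For $\eta\ne0$ a residue computation yields $\int_\R k_v\,d\tau=4\pi v(v^2+|\eta|^2)^{-1/2}\le4\pi$. The substitution $\tau=u/v$ and dominated convergence show that
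$$\int_{-A}^Ak_v|\hat\mu|^2d\tau\ \longrightarrow\ |\hat\mu(\eta,0)|^2\int_\R\frac{4|\eta|^2du}{|\eta|^4+4u^2}=2\pi|\hat\mu(\eta,0)|^2 .$$
Moreover $\sup_{|\tau|\le A}|\hat\mu|^2\le2\int_{-A}^A(|\hat\mu|^2+|\partial_\tau\hat\mu|^2)\,d\tau$, which is integrable in $\eta$ by Plancherel's theorem. So $I'_v$ is bounded and tends to $\Psi(0)$. \qed

\vs
To choose the measures $\nu_\z$ measurably we use the standard fact that a $\sigma$-compact subset of a product of two Polish spaces contains the graph of a Borel map defined on its projection.

\vs\n
{\it Proof of Theorem \ref{univ}.} We may suppose $|F|>0$.

(a) Take for $\nu_\z$ the unit mass at $h(\z)$, and $A=1$. Then (\ref{high1}) gives $I_v\le\pi^{-1}|F|\lg v+O(1)$, and we apply (\ref{CS}).

(b) Fix an integer $N_0$ and put $N'=\min\{N,N_0\}$. Choose $N'(\z)$ distinct points of $K_\z$ measurably, and let $\nu_\z$ give mass $1/(N'+1)$ to each of them. By Wiener's lemma, the mean of $|\hat\nu_\z|^2$ over $[0,V]$ tends to the sum of the squared atoms, which is $N'/(N'+1)^2$. So does its logarithmic mean. By (\ref{CS}) and (\ref{high2}),
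$$\liminf{\cal M}_V\ka_K\ge\int_F\Big[\frac{2N'}{N'+1}-\frac{N'^2}{(N'+1)^2}-\frac{N'}{(N'+1)^2}\Big]d\z=\int_F\frac{N'}{N'+1}\,d\z.$$
Now let $N_0\to\infty$.

(c) Let $K'$ be a compact subset of the graph of $h$, and let $O\supset K'$ be open. By compactness there is $\rho>0$ with the following property: if $(\z,s)\in K$, $(\z',s')\in K'$, $|\z-\z'|\le2\rho$ and $s\ge s'-2\rho$, then $(\z,s)\in O$. By (\ref{tube}), a path that visits $K'$ and has $M\le\rho\sqrt v$ first hits $K$ in $O$. Hence $\la^K_v(O)\ge\ka_{K'}(v)-o(1)$. By (b) applied to $K'$, every limit point $\la$ satisfies $\la(\overline O)\ge\frac12m_{K,\be}(K')$. Shrink $O$ to $K'$ and use inner regularity.

(d) In the first case, (b) and (\ref{upper}) show that the logarithmic mean of $\big||F|-\ka_K(v)\big|$ tends to zero. This function therefore tends to zero along a set of logarithmic density one. In the second case choose a dense sequence $a_j$ with $|\{h=a_j\}|=0$. Almost every section of $K[a_j]$ is infinite. Apply the same argument to $\sum_j2^{-j}\big||\{h\ge a_j\}|-\ka_{K[a_j]}(v)\big|$, and then use Theorem \ref{crit}. \qed

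\subsection{Sufficient conditions}

A set is {\it countably $n$-rectifiable} if, apart from a set of zero $n$-dimensional Hausdorff measure, it is covered by countably many Lipschitz images of $\R^n$. Equivalently, one may use $C^1$ hypersurfaces \cite[Chapter 15]{M95}. We call $K$ {\it admissible} for $\be$ if there is a countably $n$-rectifiable set $\Sigma\subset K$ such that almost every $\z\in F$ satisfies at least one of the following conditions.
\vs
(A1) The vertical line through $\z$ meets $\Sigma$.

(A2) The section $K_\z$ has positive logarithmic capacity.

(A3) For some $\rho>0$, every continuous path from height $R$ to height $-R$ that stays within $\rho$ of this line meets $K$.

\begin{Thm}\label{suff}
If $K$ is admissible, {\rm (S)} holds. If $K[a]$ is admissible for a dense set of $a$, {\rm (H)} holds.
\end{Thm}

\begin{Cor}\label{classes}
{\rm (H)} and {\rm (S)} hold in each of the following cases:

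{\rm (a)} condition {\rm (\ref{cond})} is satisfied;

{\rm (b)} $m_{K,\be}$ is carried by a countably $n$-rectifiable set, as it is for every $\be$ when $\partial K$ is countably $n$-rectifiable;

{\rm (c)} $\partial K$ has $\sigma$-finite $n$-dimensional Hausdorff measure, and $\be$ lies outside a null set depending on $K$;

{\rm (d)} $d=2$ and no component of $K$ is a single point.
\end{Cor}

We first treat subsets of Lipschitz graphs.

\begin{Lem}\label{lip}
Let $g:\R^n\to\R$ be Lipschitz with $\sup|g|<R$, and let $E\subset\R^n$ be compact. Then the graph $\Ga_E$ of $g$ over $E$ is opaque over $E$.
\end{Lem}

\pf Let $\ell$ be the Lipschitz constant and let $\e,\rho>0$. Take $\de=\de(\e,\ell,d)$ from Lemma \ref{local} of Section 5, and let $v\ge1/\rho$. Call $\y\in E^\rho$ {\it bad} if $|\{\z:|\z-\y|<1/v\}\setminus E|>\de v^{-n}$.

A maximal $(2/v)$-separated set of bad points has at most $v^n|E^{2\rho}\setminus E|/\de$ elements. The graph of $g$ over the bad points is covered by that many balls of radius $2(1+\ell)/v$. By (\ref{scal}), each such ball has $\ka=C_\ell v^{-n}$, with $C_\ell$ depending only on $\ell$ and $d$.

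A path started over $E$ hits the full graph of $g$, and it does so over $E^\rho$ unless $M>\rho\sqrt v$. If it does so over a point of $E^\rho$ that is not bad, then by Lemma \ref{local} and scaling it goes on to hit $\Ga_E$ with probability at least $1-\e$. Hence
$$\limsup_{v\to\infty}\int_E(1-\pi^{\Ga_E}_v)\,d\z\le C_\ell|E^{2\rho}\setminus E|/\de+\e|E|.$$
Let $\rho\to0$ and then $\e\to0$. \qed

\vs\n
{\it Proof of Theorem \ref{suff}.} By Theorem \ref{crit} it suffices to prove the first assertion. We treat the three kinds of points in turn.

(A1). The points of a $C^1$ hypersurface at which the tangent plane contains $\be$ have a null shadow, by the area formula. The rest of the hypersurface is covered by countably many Lipschitz graphs. So, apart from a set with null shadow, $\Sigma$ is covered by countably many graphs of Lipschitz functions on $\R^n$, which we may truncate so that $\sup|g|<R$. Lemma \ref{lip} applies to the intersection of each of them with $K$.

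(A2). A compactly supported probability measure $\nu$ on $\R$ has finite logarithmic energy if and only if $J(\nu):=\int_1^\infty|\hat\nu(\tau)|^2d\tau/\tau<\infty$. For an integer $b$, the pairs $(\z,\nu)$ with $\nu$ a probability measure on $K_\z$ and $J(\nu)\le b$ form a compact set. Let $F_b$ be its projection, and choose $\nu_\z$, $\z\in F_b$, measurably. The sets $F_b$ exhaust the points satisfying (A2).

If $|F_b|>0$, apply Lemma \ref{energy} to $K'=K\cap(F_b\times\R)$. Since $\int_1^\infty\Psi\,d\tau/\tau<\infty$, letting $v\to\infty$ and then $A\to\infty$ in (\ref{high1}) gives $\limsup I_v\le|F_b|$. Hence $\liminf\ka_{K'}(v)\ge|F_b|$. So $K'$, and with it $K$, is opaque over $F_b$.

(A3). These points form an open set, and $\pi^K_v\to1$ on it by (\ref{tube}). \qed

\vs\n
{\it Proof of Corollary \ref{classes}.} We show that $K[a]$ is admissible whenever $|\{h=a\}|=0$.

(a) Almost every $\z$ with $h(\z)>a$ has a neighborhood on which $h$ is continuous and exceeds $a$. The intermediate value theorem gives (A3).

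(b) Condition (A1) holds because $(\z,h(\z))\in K[a]$ when $h(\z)\ge a$.

(c) The set $\partial K$ is the union of a countably $n$-rectifiable set and countably many purely $n$-unrectifiable Borel sets of finite measure. By the Besicovitch--Federer theorem \cite[Chapters 15 and 18]{M95}, the latter have null shadows for almost every $\be$. Since $m_{K,\be}$ is carried by $\partial K$, (b) applies.

(d) Let $h(\z)>a$. Every point of a non-degenerate continuum lies in arbitrarily small non-degenerate subcontinua. So $(\z,h(\z))$ lies in a non-degenerate continuum $K'\subset K[a]$. If $K'$ is a vertical segment, (A2) holds. Otherwise its shadow is a non-degenerate interval containing $\z$. The interior points of this interval satisfy (A3), because a path as in (A3), extended by two vertical half-lines, separates the two sides of the strip. Finally, a union of non-degenerate intervals differs from the union of their interiors by a countable set. \qed

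\section{Sets for which the formulae fail}

\subsection{Some speeds}

\begin{Thm}\label{ex1}
Let $d\ge2$.

{\rm (a)} There is a compact set $K$ with shadow $[0,1]^n$ such that $h$ is continuous almost everywhere and $\liminf\ka_K(v)\lg v<\infty$.

{\rm (b)} Let $Y\subset\R$ be compact, non-empty and of zero logarithmic capacity. There is a compact set $K$ with shadow $[0,1]^n$, almost all of whose sections are translates of $Y$, such that $\liminf\ka_K(v)=0$.

{\rm (c)} Let $\varphi\ge0$ be non-decreasing with $\varphi(r)/r\to\infty$ as $r\downarrow0$. There are a compact set $E\subset\R^n$ with $|E|\ge\frac12$ and a continuous function $f$ on $E$ with $|f(\z)-f(\z')|\le\varphi(|\z-\z'|)$, whose graph $K$ satisfies $\liminf\ka_K(v)=0$.
\end{Thm}

All three sets come from one construction. Take integers $0\le l_1<m_1\le l_2<m_2\le\cdots$. For $\om\in\{0,1\}^\N$ put
$$z_1(\om)=\sum_{k\ge1}2^{-k}\om_k,\qquad f_j(\om)=\sum_{l_j<i\le m_j}4^{-i}\om_{i+m_j},\qquad f=\sum_jf_j,$$
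and let
$$\Ga=\{(z_1(\om),\z'',f(\om)):\ \om\in\{0,1\}^\N,\ \z''\in[0,1]^{n-1}\}.$$
This is a compact set with shadow $[0,1]^n$. Its sections are single points unless $z_1$ is a dyadic rational. A step of $f_j$ of width $r$ has height $4^{m_j}r^2$. At speed $4^{m_j}$ the motion wanders sideways by about $r$ while it descends such a step.

\begin{Lem}\label{stair}
Let $\nu$ be a probability measure on a compact set $Y\subset\R$, and put
$$b_j=\inf_{y\in Y}\sum_{l_j<i\le m_j}\nu(\{y':|y'-y|<4^{-i}/3\}),\qquad v_j=4^{m_j}.$$
Then $K=\Ga+Y\be$ satisfies $\ka_K(v)\le C_d/b_j$ for $v_j\le v\le2v_j$.
\end{Lem}

\pf Suppose $b_j>0$. Points of $K$ are parametrized by $(\om,\z'',y)$. Let $\mu$ be the law of the random point $\tilde\xi\in K$ whose parameters are independent: fair digits $\tilde\om$, a uniform $\tilde\z''$, and $\tilde y$ with law $\nu$. Fix $\xi\in K$ with parameters $(\om,\z'',y)$.

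For $l_j<i\le m_j$ put $k=i+m_j$ and $r=2^{-k}$. Then $4^{-i}=v_jr^2$ and $vr\ge1$. Let $A_i$ be the event that $\tilde\om$ first differs from $\om$ at the $k$-th digit, $|\tilde\z''-\z''|_\infty\le r$ and $|\tilde y-y|<4^{-i}/3$. These events are disjoint, and $A_i$ has probability at least $r^n\nu(\{y':|y'-y|<4^{-i}/3\})$.

In the series for $f$, the index of the digit that multiplies $4^{-i}$ increases with $i$. So on $A_i$ the terms preceding $4^{-i}$ agree for $\om$ and $\tilde\om$, while the later ones differ by at most $4^{-i}/3$ in total. The heights of $\xi$ and $\tilde\xi$ therefore differ by some $\Delta\in[\frac13v_jr^2,\frac53v_jr^2]$. Their horizontal distance is at most $C_dr$. Restricting the integral that defines $G_v$ to $[\Delta/v,(\Delta+r)/v]\subset[r^2/6,3r^2]$, we get
$$vG_v(\tilde\xi-\xi)+vG_v(\xi-\tilde\xi)\ge v\cdot\frac rv\cdot c_dr^{-d}=c_dr^{-n}\quad\mbox{on }A_i.$$
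Hence the functions $u^\pm(\xi)=v\int G_v(\pm(\tilde\xi-\xi))\,\mu(d\tilde\xi)$ satisfy $u^++u^-\ge c_db_j$ on $K$.

Both functions are lower semicontinuous, so $K$ is a union of two compact sets $K^\pm\subset\{u^\pm>c_db_j/3\}$. Since $u^+$ is excessive for $X$, we have $\pi^{K^+}_v(\z)\le3u^+(\z,R)/(c_db_j)$. By (\ref{green}), $\ka_{K^+}(v\be)\le3/(c_db_j)$. In the same way $\ka_{K^-}(-v\be)\le3/(c_db_j)$. The lemma follows from the symmetry in (\ref{usc}) and subadditivity. \qed

\vs\n
{\it Proof of Theorem \ref{ex1}.} (a) Take $Y=\{0\}$, $l_j=2^{j-1}$ and $m_j=2^j$. Then $b_j=\lg v_j/\lg16$. The function $h$ is continuous at every interior point of the cube at which $z_1$ is not a dyadic rational.

(b) By Evans' theorem \cite[Section 5.5]{R}, $Y$ carries a probability measure $\nu$ with $\int\lg(1/|y-y'|)\,\nu(dy')=\infty$ for all $y\in Y$. Thus $\sum_i\nu(\{y':|y'-y|<4^{-i}/3\})$ diverges on $Y$. The terms are lower semicontinuous in $y$ and $Y$ is compact, so the divergence is uniform. We can therefore choose the blocks so that $b_j\ge j$.

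(c) Take $Y=\{0\}$ and $l_j=m_j-j$, so that $b_j=j$. Put $r_j=2^{-j-1}4^{-m_j}$, and let $m_j$ grow so fast that $2\cdot8^jr_j\le2^{-j}\varphi(r_j)$. Let
$$E=\{\z\in[0,1]^n:\ {\rm dist}(z_1,4^{-m_j}\Z)\ge r_j/2\ \mbox{for all}\ j\}.$$
Then $|E|\ge1-\sum_{j\ge1}2^{-j-1}=\frac12$, and the part of $\Ga$ over $E$ is the graph of the continuous function $f$. The function $f_j$ depends only on the first $2m_j$ digits. So it takes different values at $\z,\z'\in E$ only if $|\z-\z'|\ge r_j$. In that case the difference is at most $4^{j-m_j}=2\cdot8^jr_j\le2^{-j}\varphi(|\z-\z'|)$. Sum over $j$. \qed

\subsection{All large speeds}

\begin{Thm}\label{ex2}
{\rm (a)} Let $Y\subset\R$ consist of $N$ points. There is a compact set $K$ with $|F|>0$, almost all of whose sections are translates of $Y$, such that $\limsup\ka_K(v)\le(1-c_d/N)|F|$.

{\rm (b)} For every $\e>0$ there is a compact set $K$ with $|F|>0$ and $\limsup\ka_K(v)\le(1-e^{-1}+\e)|F|$.
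\end{Thm}

\pf Let $\Ga$ be a compact set with shadow $[0,1]^n$ and let $q$ be a positive integer. For $0\le i<q$ let $\Ga_i$ be the union of $2^{in}$ horizontal translates of $2^{-i}\Ga$ whose shadows tile $[i,i+1]\times[0,1]^{n-1}$. By (\ref{scal}),
\begin{equation}\label{mix}
\ka_{\Ga_i}(v)\le\ka_\Ga(2^{-i}v).
\end{equation}
The shadow of $\bigcup_i\Ga_i$ has volume $q$.

(a) Let $b=\lceil2NC_d\rceil$, with $C_d$ from Lemma \ref{stair}. Take for $\Ga$ the set of Section 4.1 with $l_j=(j-1)b$ and $m_j=jb$. Put $q=2b$ and $K=\bigcup_i(\Ga_i+Y\be)$. Since $v_j=2^{qj}$, for every large $v$ there are $i<q$ and $j$ with $2^{-i}v\in[v_j,2v_j]$. By (\ref{mix}) and the lemma applied to $\Ga$ itself, the part $\Ga_i+Y\be$ then contributes at most $NC_d/b\le\frac12$. Each other part contributes at most $1+o(1)$ by (\ref{upper}). Hence $\limsup\ka_K(v)\le q-\frac12=(1-\frac1{4b})|F|$.

(b) Let $m$ be a power of 2, let $L=2^q\ge m\ge2$, and let $g(u)=\lfloor m\{u\}\rfloor/m$, where $\{u\}$ is the fractional part. Take for $\Ga$ the closure of the graph of
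$$\z\mapsto\sum_{k\ge0}L^{-k}g(L^{k+1}z_1),\qquad\z\in[0,1)^n.$$
On a half-open grid cube of side $L^{-k}/m$, the terms with index less than $k$ are constant. After magnification by $L^{k+1}$ and a translation, the graph over such a cube lies in
$$D=\bigcup_{i=0}^{m-1}D_i\times\Big[\frac{iL}m,\frac{iL}m+2\Big],\qquad
D_i=\Big\{\z\in\Big[0,\frac Lm\Big]^n:\ z_1\in\Z+\Big[\frac im,\frac{i+1}m\Big]\Big\}.$$
Therefore $\ka_\Ga(L^{k+1}w)\le(m/L)^n\ka_D(w)$. We claim that for fixed $m$
\begin{equation}\label{poisson}
\limsup_{w\to\infty,\ L/w\to\infty}(m/L)^n\ka_D(w)\le1-(1-1/m)^m .
\end{equation}

Start the motion of speed $w$ at height $L+2$. Let $\zeta_i$ be its horizontal displacement when it first reaches height $iL/m+2$. The successive passages take independent times with mean $L/(mw)$ and variance $L/(mw^3)$, which tend to infinity in probability. So the first coordinates $\zeta_{i,1}$, taken modulo 1, converge in law to independent uniform variables. Let $\Theta$ be the length of $\bigcup_i([\frac im,\frac{i+1}m]-\zeta_{i,1})$ in $\R/\Z$. Then $E[\Theta]\to1-(1-1/m)^m$.

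Apply (\ref{tube}) with $R=1$ from the top of the $i$-th slab. During all visits to that slab the horizontal displacement stays within $\rho_i=M_i/\sqrt w$ of $\zeta_i$, where the law of $M_i$ is fixed and has all moments. So the starting points from which the path hits $D$ lie in $\bigcup_i(D_i^{\rho_i}-\zeta_i)$. With $\Xi=\max_i(|\zeta_i|+\rho_i)$, this set has volume at most
$$(L/m+2\Xi+1)^n\min\Big\{1,\ \Theta+2\sum_i\rho_i\Big\}.$$
Since $E[\Xi^n]=O(L^{n/2})$, (\ref{poisson}) follows.

Choose $m$ and then an integer $A$ so that, for every $q$, we have $(m/L)^n\ka_D(w)\le1-e^{-1}+\e/2$ whenever $2^A\le w\le2^{q-A}$. For large $v$, all but $2A$ of the numbers $2^{-i}v$, $0\le i<q$, have the form $L^{k+1}w$ with such a $w$. By (\ref{mix}) and (\ref{upper}), $K=\bigcup_i\Ga_i$ satisfies $\limsup\ka_K(v)\le q(1-e^{-1}+\e/2)+2A$. Take $q$ large. \qed

\begin{Cor}\label{tri}
Statement {\rm (vi)} of Section 1 holds. If $Y$ is finite, {\rm (S)} can fail along every sequence of speeds.
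\end{Cor}

\pf The first equivalence follows from Theorems \ref{suff} and \ref{ex1}(b). The rest follows from Theorems \ref{univ}(d) and \ref{ex2}(a). \qed

\subsection{All directions}

In view of Corollary \ref{classes}(c), one might expect (H) and (S) to hold in almost every direction for every compact set. This is false.

\begin{Thm}\label{alldir}
For every $d\ge2$ there are a compact set $K\subset\R^d$ and speeds $v_j\to\infty$ such that $K$ meets every line meeting $\overline{U(1)}$ and $\sup_\be\ka_K(v_j\be)\to0$.
\end{Thm}

{\sc Remark 1.} Every shadow of this set contains a unit ball. Yet by Proposition \ref{red}, for $\x=v_jt\be$ the left sides of (H) and (S) tend to zero as $j,t\to\infty$. In \cite{U} the sets are normalized to have no cavities. Filling the bounded components of the complement changes neither $h$ nor $\la^K_v$, so this normalization does not affect the failure.

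\vs
Relative to an orthonormal frame whose last axis is called vertical, the {\it slope} of a direction $\be$ is $\max_{i\le n}|e_i|/|e_d|\in[0,\infty]$. A {\it box} is an $n$-dimensional closed rectangle in a horizontal plane with edges parallel to the axes.

\begin{Lem}\label{step}
Let $K_0$ be compact and let $\e,\rho>0$. For every sufficiently large $v$ there is a compact set $K_1\subset K_0^\rho$ that meets every line meeting $K_0$ and satisfies $\sup_\be\ka_{K_1}(v\be)<\e$.
\end{Lem}

\pf Cover $K_0$ by $N_0$ balls of radius $r=\rho/(8\sqrt d\,)$ with centers in $K_0$, and put $\alpha=N_0(4r)^n$. Let $\e'>0$.

\vs
{\bf Step 1.} By Theorem \ref{ex1}(a) there are a compact set $\Ga$ with vertical shadow $[0,1]^n$ and a speed $w\ge1$ with $\ka_\Ga(w)<\e'$ in the vertical direction. By (\ref{usc}), there are a closed neighborhood $W=\Ga^{\rho'}$ and $\eta\in(0,1]$ such that $\ka_W(w\be)<\e'$ whenever $\be$ has slope at most $2\eta$. We decrease $\eta$ so that every line of slope at most $\eta$ that meets $[0,1]^n\times\{0\}$ also meets $W$.

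\vs
{\bf Step 2.} Take a maximal set of unit vectors $\be_1,\dots,\be_J$ with mutual angles at least $\eta/2$. For each $j$ choose a frame in which $\be_j$ is vertical. Every direction has slope at most $\eta$ in some frame, and has slope at most $2\eta$ in no more than $C_d$ frames.

In the $j$-th frame, a line of slope at most $\eta$ that meets $K_0$ meets one of the $N_0$ horizontal cubes of side $4r$ concentric with the balls. These cubes lie in $K_0^{\rho/4}$. Apply Lemma \ref{blind} of Section 5 to each of them. We obtain a finite union $E_j\subset K_0^{\rho/2}$ of boxes of total volume at most $C_d\alpha$, which meets all these lines, and which satisfies $|\pr_\be E_j|\le\e'/J$ whenever $\be$ has slope at least $2\eta$ in this frame.

\vs
{\bf Step 3.} For large $v$, cover the boxes of $E_j$ by horizontal cubes of side $w/v$, each meeting $E_j$, of total volume at most $2C_d\alpha$. Replace each cube by the corresponding translate of $(w/v)W$, drawn in the $j$-th frame. Call the union $W_j$. It meets every line of slope at most $\eta$ that meets $E_j$, and it lies within $O(1/v)$ of $E_j$.

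If $\be$ has slope at most $2\eta$ in this frame, (\ref{scal}) gives $\ka_{W_j}(v\be)\le2C_d\alpha\e'$. For the other directions, note that $|(\pr_\be E_j)^\de|\le|\pr_\be E_j|+O(\de)$ uniformly in $\be$, since $E_j$ is a finite union of bounded convex sets. By (\ref{upper}), $\ka_{W_j}(v\be)\le2\e'/J$ for all these directions once $v$ is large.

Thus $K_1=\bigcup_jW_j$ meets every line meeting $K_0$ and satisfies $\sup_\be\ka_{K_1}(v\be)\le(2C_d^2\alpha+2)\e'$. As $\alpha$ does not depend on $\e'$, the lemma follows. \qed

\vs\n
{\it Proof of Theorem \ref{alldir}.} Put $K_0=\overline{U(1)}$ and $\rho_0=1$. Given $K_{j-1}$ and $\rho_{j-1}$, Lemma \ref{step} provides $v_j\ge j$ and a compact set $K_j\subset K_{j-1}^{\rho_{j-1}/2}$ that meets every line meeting $K_{j-1}$ and has $\sup_\be\ka_{K_j}(v_j\be)<1/j$. By (\ref{usc}) and the compactness of the sphere, the same bound holds for $K_j^{\rho_j}$ with some $0<\rho_j\le\rho_{j-1}/2$. The compact sets $K_j^{\rho_j}$ decrease. Every line meeting $K_0$ meets each of them, and so meets their intersection $K$. Finally $\sup_\be\ka_K(v_j\be)\le1/j$ by monotonicity. \qed

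\section{Miscellaneous lemmas}

The two lemmas below do not depend on Sections 3 and 4.

\subsection{Hitting a large subset of a Lipschitz graph}

\begin{Lem}\label{local}
Given $\e,\ell>0$, there is $\de>0$ with the following property. Let $g$ have Lipschitz constant at most $\ell$ and $g(\0)=0$, and let $E$ be compact with $|\{|\z|<1\}\setminus E|\le\de$. Then the graph $\Ga_E$ of $g$ over $E$ satisfies $P^1_\0[\sigma_{\Ga_E}=\infty]\le\e$.
\end{Lem}

\pf In this proof the constants depend on $d$ and $\ell$. Fix $N$ and consider the radii $r=2^{-j}$, $N<j\le2N$. If $\de$ is small, $E$ contains at least half of each ball $\{|\z|\le r/(2+2\ell)\}$. Lift Lebesgue measure on this part of $E$ to the graph. We get a measure $\mu_r$ on $\Ga_E\cap\overline{U(r/2)}$ of mass at least $cr^n$, which gives mass at most $Ca^n$ to any ball of radius $a$.

The Green potential of $\mu_r$ in $U(2r)$ is therefore at most $Cr$ everywhere and at least $cr$ on $\partial U(r)$. By optional stopping, a driftless Brownian motion started on $\partial U(r)$ hits $\Ga_E$ before leaving $U(2r)$ with probability at least some $c'>0$. The exit time from $U(2^{-N})$ has mean at most $4^{-N}$. So the strong Markov property gives
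$$P_\0[\sigma_{\Ga_E}>1]\le(1-c')^N+4^{-N}.$$
By the Cameron--Martin formula and the Schwarz inequality, $P^1_\0[\sigma_{\Ga_E}>1]\le(e\,P_\0[\sigma_{\Ga_E}>1])^{1/2}$. Take $N$ large. \qed

\subsection{Venetian blinds}

The following is a version of the construction of \cite{D} and \cite{F}. We give a proof because we need a volume bound independent of $\eta$ and $\de$.

\begin{Lem}\label{blind}
Let $Q$ be a box, and let $0<\eta\le1$ and $\de,\rho>0$. There is a finite family of boxes in $Q^\rho$, of total volume at most $C_d|Q|$, whose union $E$ has the following properties. It meets every line of slope at most $\eta$ that meets $Q$, and $|\pr_\be E|\le\de$ for every $\be$ of slope at least $2\eta$.
\end{Lem}

\pf A vertical dilation preserves boxes and their volumes, and changes distances and volumes of shadows by bounded factors. Since $\de$ and $\rho$ are arbitrary, we may suppose $\eta=1$. We shall use repeatedly that, for a finite union of bounded convex sets, passing to a sufficiently small neighborhood increases the volumes of all shadows by as little as we please.

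Let $d=2$. Measure inclinations from the horizontal and put $\phi_0=\arctan\frac12<\pi/4$. The lines to be met have inclination $\theta\in[\pi/4,3\pi/4]$. The shadows are to be small for inclinations in $[-\phi_0,\phi_0]$. Put $\gamma=\phi_0/N$ and $c_0=1/\sin(\pi/4-\phi_0)$.

Given a segment of inclination $\phi$, cut it into many equal pieces. Rotate each piece about its midpoint to inclination $\phi'=\phi\pm\gamma$, where $|\phi|,|\phi'|\le\phi_0$, and lengthen it by the factor $1+c_0\gamma$. Since $\sin(\theta-\phi)/\sin(\theta-\phi')\le1+c_0\gamma$, every line of inclination $\theta$ that meets an old piece meets the new one. If the pieces are short, the new ones lie as close to the original segment as we wish.

Starting with $Q$, perform this operation $4N$ times on all segments, moving the inclination from $0$ to $\phi_0$, then to $-\phi_0$, and back to $0$. The total length never exceeds $C_0|Q|$, where $C_0=e^{4c_0\phi_0}$. Each inclination in $[-\phi_0,\phi_0]$ is within $\gamma$ of that of some stage, and the shadow of that stage in this direction has length at most $C_0\gamma|Q|$. Choose the successive subdivisions so fine that the final set lies in $Q^\rho$ and its shadows exceed those of each earlier stage by at most $\gamma$. For large $N$ this proves the case $d=2$.

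For $d>2$ write $Q=I\times Q'$, where $I$ is the edge in the $z_1$ direction. In the $(z_1,s)$-plane replace $I$ by a set $S\subset I^{\rho'}$ as above. Replace $Q'$ by the box $Q''$ obtained by extending each of its edges by $\rho'$ at both ends. A line of slope at most 1 that meets $Q$ then meets $S\times Q''$. For small $\rho'$ this set consists of boxes of total volume at most $2C_0|Q|$.

Suppose $|e_1|\ge2|e_d|$. In the $(z_1,s)$-plane there is a unit vector ${\bf w}$ orthogonal both to $\be$ and to a direction with inclination in $[-\phi_0,\phi_0]$. The set ${\bf w}\cdot S\subset\R$ has small length, and $|\pr_\be(S\times Q'')|$ is at most this length times ${\rm diam}(S\times Q'')^{n-1}$.

Now treat the coordinate $z_2$ of each new box in the same way, and continue up to $z_n$. Each time, work in neighborhoods so small that the earlier bounds on shadows persist. A direction of slope at least 2 has $|e_i|\ge2|e_d|$ for some $i\le n$. The lemma follows with $C_d=(2C_0)^n$. \qed

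\end{document}
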